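\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Extension of valuations from convex sets to convex functions and Monge-Amp\`ere operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ck{\mathcal{K}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Evaluation on support functions turns a valuation on convex functions into a valuation on convex bodies. Alesker proved that the resulting map into the space of continuous translation invariant valuations has dense image and infinite dimensional kernel. We show that this map is onto, even on the valuations invariant under adding all affine functions, and that it has linear right inverses of norm arbitrarily close to 1. On this class of valuations we also identify the kernel, and we determine where the extensions can be supported and which symmetries a right inverse can have. The proof attaches a distribution valued Monge-Amp\`ere operator to every continuous translation invariant valuation; it does not use the irreducibility theorem. Finally we prove an extension theorem for continuous valuations without any invariance.
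\end{abstract}

\section{Introduction.}\label{S:intro}
Our goal is Theorem \ref{T:main} below. Let $V$ be a Euclidean space of dimension $n\geq 1$. We write $\ck(V)$ for the set of convex bodies (non-empty compact convex sets) in $V$ with the Hausdorff metric, and $Conv(V^*)$ for the set of convex functions $V^*\to\RR$ with the topology of locally uniform convergence. The closed ball of radius $R$ about the origin, in $V$ or in $V^*$, is denoted by $B_R$.

\begin{definition}
A valuation on $\ck(V)$ is a real valued function $\phi$ such that $\phi(K\cup K')+\phi(K\cap K')=\phi(K)+\phi(K')$ whenever $K\cup K'$ is convex. The continuous translation invariant valuations form the space $Val(V)$.
\end{definition}

\begin{definition}
A valuation on $Conv(V^*)$ is a real valued function $\Phi$ such that
$$\Phi(\max\{f_1,f_2\})+\Phi(\min\{f_1,f_2\})=\Phi(f_1)+\Phi(f_2)$$
whenever $\min\{f_1,f_2\}$ is convex. The continuous valuations with $\Phi(f+l)=\Phi(f)$ for all convex $f$ and all \emph{affine} $l$ form the space $VConv(V^*)$.
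\end{definition}

Spaces of valuations carry the topology of uniform convergence on compact sets. With $h_K(x)=\max_{y\in K}\langle x,y\rangle$ the support function of $K$, the formula $(T\Phi)(K):=\Phi(h_K)$ defines a continuous linear map
$$T\colon VConv(V^*)\to Val(V).$$
It commutes with the actions of $a\in GL(V)$ given by $(a\phi)(K)=\phi(a^{-1}K)$ and $(a\Phi)(f)=\Phi(f\circ a^{*-1})$.

Alesker \cite{alesker-ma} introduced $T$ and deduced from his irreducibility theorem \cite{alesker-irr} that its image is dense; he also showed that its kernel is infinite dimensional. He required invariance under linear $l$ only, but his examples are invariant under constants as well. The smaller space used here, that of dually epi-translation invariant valuations, has since become the standard one. Surjectivity on it implies surjectivity on Alesker's space and is the stronger statement, see Remark \ref{R:levels}.

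Much has been learned about $VConv(V^*)$ after \cite{alesker-ma}. Colesanti, Ludwig, and Mussnig \cite{clm-hom} decomposed it by degree of homogeneity and classified the top degree. Knoerr \cite{knoerr-supp} proved that its elements have compact support and identified it with a subspace of $Val(V\times\RR)$. He also showed that Alesker's examples span a dense subspace \cite{knoerr-pws}. Hofst\"atter and Knoerr \cite{hk} gave a new proof of the irreducibility theorem by a localization technique. As for the image of $T$, mixed volumes extend to convex functions by means of mixed Monge-Amp\`ere measures (see \cite{clm-3} for the intrinsic volumes). Hence so do the smooth valuations, which are finite combinations of mixed volumes \cite{knoerr-mixed}. To our knowledge it has remained unknown whether an arbitrary element of $Val(V)$ extends, and the kernel of $T$ has not been described.

Some more notation is needed for the statement. For $R>0$ put
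\begin{align*}
\|\phi\|_R&:=\sup\{|\phi(K)|:\ K\subset B_R\},\\
\|\Phi\|_R&:=\sup\{|\Phi(f)|:\ f\mbox{ convex and $R$-Lipschitz}\},
\end{align*}
and omit the index if $R=1$. Clearly $\|T\Phi\|_R\leq\|\Phi\|_R$. Put also
$$(Df)(x):=2f(x/2),\qquad P_N\Phi:=\frac1N\sum_{j=0}^{N-1}\Phi\circ D^j.$$

\begin{definition}
A valuation $\Phi$ is \emph{determined on} a set $A\subset V^*$ if $\Phi(f_1)=\Phi(f_2)$ for all convex $f_1,f_2$ which agree on $A$.
\end{definition}

\begin{theorem}\label{T:main}
(i) The map $T\colon VConv(V^*)\to Val(V)$ is onto. For every $\eps>0$ it has a continuous linear right inverse $E$ which preserves the degree of homogeneity, commutes with the orthogonal group, and satisfies
$$\|\phi\|\leq\|E\phi\|\leq(1+\eps)\|\phi\|\quad\mbox{for all }\phi\in Val(V).$$

(ii) The kernel of $T$ is the closure of $\{\Phi-\Phi\circ D:\ \Phi\in VConv(V^*)\}$. Moreover $\|T\Phi\|=\lim_{N\to\infty}\|P_N\Phi\|$ for every $\Phi\in VConv(V^*)$, and $T\Phi=0$ if and only if $P_N\Phi\to0$.

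(iii) Let $U\subset V^*$ be open. The elements of $VConv(V^*)$ which are determined on compact subsets of $U$ are mapped onto $Val(V)$ if and only if $U$ contains the boundary of a bounded open neighborhood of $0$.

(iv) A subgroup $G\subset GL(V)$ commutes with some linear right inverse of $T$ if and only if it is relatively compact.
\end{theorem}

We do not know whether $\eps=0$ is possible in (i).

Here is an outline of the proof. Integrating $\phi$ over the horizontal slices of a body in $V\times\RR$ gives a valuation $\hat\phi$ whose degree is higher by one. We take the first variation of $\hat\phi$ in the direction of a compactly supported function $g$ on $V^*$. The valuation property forces this variation to be local, so it defines a valuation on convex functions. Its restriction to support functions turns out to be $g(0)\phi$. The norm estimate and the description of the kernel rest on a second observation: a Lipschitz convex function is close to a support function on all but boundedly many dyadic scales.

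Section \ref{S:proof} contains the proof. In Section \ref{S:related} we interpret the construction as a Monge-Amp\`ere operator attached to $\phi$, and we extend valuations which are not translation invariant (Theorem \ref{T:noninv}).

\section{Proof of the main result.}\label{S:proof}
Let $W=V\times\RR$, and identify $V$ with $V\times\{0\}$. We pair $(x,r)\in V^*\times\RR$ with $(y,t)\in W$ by $\langle x,y\rangle-rt$. Thus for $L\in\ck(W)$ we have
$$h_L(x,r)=\max_{(y,t)\in L}\big(\langle x,y\rangle-rt\big),\qquad\mbox{and we put}\quad f_L(x):=h_L(x,1).$$
For $K\in\ck(V)$ one has $f_K=h_K$. We will use twice the following fact.
\begin{itemize}
\item[$(*)$] If $f_1,f_2,\min\{f_1,f_2\}$ are convex and an affine function $l$ satisfies $l\leq\max\{f_1,f_2\}$, then $l\leq f_1$ or $l\leq f_2$.
\end{itemize}
Indeed, the convex set $\{\min\{f_1,f_2\}<l\}$ is the disjoint union of the open sets $\{f_1<l\}$ and $\{f_2<l\}$, so one of them is empty.

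\bigskip

\underline{Step 1.} We pass from valuations on $\ck(W)$ to valuations on functions. This correspondence is due to Knoerr \cite{knoerr-supp}; we prove the version we need. For $f\in Conv(V^*)$ and $\tau\in\RR$ set
$$L^\tau(f):=\{(y,t)\in W:\ t\leq\tau,\ \ \langle x,y\rangle-t\leq f(x)\mbox{ for all }x\in V^*\}.$$
This set is compact and convex; its points satisfy $-f(0)\leq t\leq\tau$ and $|y|\leq\tau+\max_{B_1}f$. If $y$ is a subgradient of $f$ at $x$, then the supporting affine function at $x$ is $\langle\cdot,y\rangle-t$ with $t=\langle x,y\rangle-f(x)\leq f(2x)-2f(x)$. Therefore
\begin{equation}\label{E:repr}
f_{L^\tau(f)}=f\mbox{ on }B_\rho\quad\mbox{if}\quad\tau\geq\tau_\rho(f):=\max_{|x|\leq\rho}\big(f(2x)-2f(x)\big).
\end{equation}
When $f$ runs over a compact subset of $Conv(V^*)$, one value of $\tau$ serves for all $f$, and the bodies $L^\tau(f)$ stay in a bounded set.

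\begin{lemma}\label{L:transfer}
Let $A\subset V^*$ be compact. Let $\Psi$ be a continuous valuation on $\ck(W)$ such that $\Psi(L)=\Psi(L')$ whenever $f_L=f_{L'}$ on $A$. Then there is a unique continuous valuation $\Phi$ on $Conv(V^*)$ which is determined on $A$ and satisfies $\Phi(f_L)=\Psi(L)$ for all $L$.
\end{lemma}
\begin{proof}
We have to set $\Phi(f):=\Psi(L)$, where $L$ is any body with $f_L=f$ on $A$. By (\ref{E:repr}) we may take $L=L^\tau(f)$ with $\tau$ large.

Let $f_j\to f$, and choose one $\tau$ for all $f_j$. Every subsequence of the bodies $L^\tau(f_j)$ has a convergent subsequence, and its limit $L$ satisfies $f_L=f$ on $A$. Hence $\Phi(f_j)\to\Phi(f)$.

Let $f_1,f_2,\min\{f_1,f_2\}$ be convex. Then $L^\tau(\min\{f_1,f_2\})=L^\tau(f_1)\cap L^\tau(f_2)$ by definition, and $L^\tau(\max\{f_1,f_2\})=L^\tau(f_1)\cup L^\tau(f_2)$ by $(*)$. Hence $\Phi$ is a valuation.
\end{proof}

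Note that $f_{L+(y,t)}=f_L+\langle\cdot,y\rangle-t$ and $f_{\lam L}=\lam f_L$ for $\lam>0$. So invariance of $\Psi$ under all translations (resp.\ under those along $\{0\}\times\RR$) gives invariance of $\Phi$ under adding affine functions (resp.\ constants), and the degree of homogeneity is preserved.

\bigskip

\underline{Step 2.} The next lemma is our source of locality. It is a finite difference form of Alesker's observation \cite{alesker-2000} that Goodey-Weil distributions are supported on the diagonal.

\begin{lemma}\label{L:local}
Let $\Psi$ be a valuation on $\ck(W)$. If $L,L',M,M'\in\ck(W)$ satisfy $(h_{L'}-h_L)(h_{M'}-h_M)\equiv0$, then
$$\Psi(L'+M')-\Psi(L'+M)=\Psi(L+M')-\Psi(L+M).$$
\end{lemma}
\begin{proof}
Assume first that $L\subset L'$ and $M\subset M'$. Then the functions $h_{L'+M}$ and $h_{L+M'}$ have minimum $h_{L+M}$ and maximum $h_{L'+M'}$. So the bodies $L'+M$ and $L+M'$ have intersection $L+M$ and, by $(*)$, union $L'+M'$. The assertion is then the valuation property.

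In general let $\bar L=\conv(L\cup L')$ and $\bar M=\conv(M\cup M')$, and take $L_*\in\{L,L'\}$, $M_*\in\{M,M'\}$. The function $h_{\bar L}-h_{L_*}$ vanishes wherever $h_L=h_{L'}$, and likewise for $M$. By the first case,
$$\Psi(L_*+M_*)=\Psi(L_*+\bar M)+\Psi(\bar L+M_*)-\Psi(\bar L+\bar M).$$
The right hand side is a function of $L_*$ plus a function of $M_*$, which proves the lemma.
\end{proof}

\bigskip

\underline{Step 3.} Let $\phi$ be any continuous valuation on $\ck(V)$, and put $\phi(\emptyset)=0$. For $L\in\ck(W)$ let $L_t=\{y:(y,t)\in L\}$ and
$$\hat\phi(L):=\int_\RR\phi(L_t)\,dt.$$
This is the exterior product of $\phi$ with the length, in the sense of \cite{alesker-mult}. For Minkowski additive $\phi$ it is the value of $\phi$ on the fiber body of $L$, cf.\ \cite{bs}, and the next step is then related to the mixed fiber bodies of \cite{mcmullen-fibre}.

Let $[\alpha,\beta]$ be the projection of $L$ to $\RR$. For $\alpha<t<\beta$ the slice $L_t$ depends continuously on $(L,t)$, see \cite[Section 1.8]{schneider}. For $t\notin[\alpha,\beta]$ the slices of all nearby bodies are empty. By dominated convergence $\hat\phi$ is continuous. It is a valuation because slicing commutes with unions and intersections. It is invariant under translations along $\{0\}\times\RR$. If $\phi\in Val(V)$ is $k$-homogeneous, then $\hat\phi$ belongs to $Val(W)$ and is $(k+1)$-homogeneous. Obviously
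\begin{equation}\label{E:height}
|\hat\phi(L)|\leq(\beta-\alpha)\|\phi\|_R\quad\mbox{if }L\subset B_R\times[\alpha,\beta].
\end{equation}
For $K\in\ck(V)$, $M\in\ck(W)$ and $s>0$ we have $(K+sM)_{st}=K+sM_t$. Hence $\hat\phi(K)=0$ and
\begin{equation}\label{E:flat}
\frac1s\,\hat\phi(K+sM)=\int_{\{t:\ M_t\neq\emptyset\}}\phi(K+sM_t)\,dt.
\end{equation}

\bigskip

\underline{Step 4.} In this step we prove that $T$ is onto. We rely on the following classical result.

\begin{theorem}[McMullen \cite{mcmullen}]\label{T:mcmullen}
If $\Psi\in Val(\RR^d)$ and $L_1,\dots,L_m\in\ck(\RR^d)$, then $\Psi(s_1L_1+\dots+s_mL_m)$ is a polynomial of degree at most $d$ in $s_1,\dots,s_m\geq0$.
\end{theorem}

In particular all the norms $\|\cdot\|_R$ on $Val(V)$ are equivalent. For $\phi\in Val(V)$ and $L,M\in\ck(W)$ define
\begin{equation}\label{E:variation}
\delta\hat\phi(L;M):=\frac{d}{ds}\Big|_{s=0^+}\hat\phi(L+sM)=\sum_{j=0}^{n+1}\gamma_j\,\hat\phi(L+jM).
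\end{equation}
The second equality is Lagrange interpolation, and the $\gamma_j$ depend only on $n$. It shows that $\delta\hat\phi(\cdot\,;M)\in Val(W)$. The chain rule for the polynomial $\hat\phi(L+s_1M_1+s_2M_2)$ shows that $\delta\hat\phi(L;M)$ is Minkowski additive and positively homogeneous in $M$.

For a compactly supported function $g\colon V^*\to\RR$ let
$$\tilde g(x,r)=r\,g(x/r)\ \mbox{ for }r>0,\qquad\tilde g(x,r)=0\ \mbox{ for }r\leq0.$$
Call $g$ \emph{admissible} if $\tilde g=h_{M'}-h_M$ for some $M,M'\in\ck(W)$. Admissible functions form a vector space invariant under linear changes of variables. It contains $C_c^2(V^*)$, since every $C^2$ function on the sphere is a difference of support functions \cite[Lemma 1.7.8]{schneider}. It also contains
$$g_0(x):=\max\{1-|x|,0\}.$$
Indeed, the cone $C:=\conv\big(B_1\cup\{(0,-1)\}\big)\subset W$ has $h_C(x,r)=\max\{|x|,r\}$, so that $\tilde g_0=h_C-h_{B_1}$.

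For admissible $g$ put
$$\Psi_{\phi,g}(L):=\delta\hat\phi(L;M')-\delta\hat\phi(L;M).$$
By additivity this does not depend on the choice of $M,M'$, and it is bilinear in $(\phi,g)$. If $f_L=f_{L'}$ on $\supp g$, then $(h_{L'}-h_L)\tilde g\equiv0$. Applying Lemma \ref{L:local} to $\hat\phi$ and the bodies $L,L',sM,sM'$, and differentiating at $s=0$, we get $\Psi_{\phi,g}(L)=\Psi_{\phi,g}(L')$. So Lemma \ref{L:transfer} yields a valuation $E_g\phi\in VConv(V^*)$, determined on $\supp g$, such that
$$(E_g\phi)(f_L)=\Psi_{\phi,g}(L).$$

The operator $E_g\colon Val(V)\to VConv(V^*)$ is linear and preserves the degree of homogeneity. It is continuous by (\ref{E:height}), (\ref{E:variation}), and the remark following (\ref{E:repr}). If $a\in GL(V)$ acts on $W$ through the first factor, then $\widehat{a\phi}(L)=\hat\phi(a^{-1}L)$, and hence
\begin{equation}\label{E:covariant}
E_g(a\phi)=a\big(E_{g\circ a^{*-1}}\phi\big).
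\end{equation}

Now let $K\in\ck(V)$. The interval of integration in (\ref{E:flat}) has length $h_M(0,1)+h_M(0,-1)$. Letting $s\to0$ there, we obtain
$$\delta\hat\phi(K;M)=\big(h_M(0,1)+h_M(0,-1)\big)\phi(K).$$
Since $\tilde g(0,1)=g(0)$ and $\tilde g(0,-1)=0$, this gives
\begin{equation}\label{E:key}
TE_g\phi=g(0)\,\phi.
\end{equation}
Thus $E_g$ is a right inverse of $T$ whenever $g(0)=1$.

\bigskip

\underline{Step 5.} We turn to dilations. The map $D$ is a homeomorphism of $Conv(V^*)$. It commutes with maxima, minima, and multiplication by positive numbers, it takes affine functions to affine functions and constants to constants, and it fixes every support function. So $\Phi\mapsto\Phi\circ D$ preserves $VConv(V^*)$ and the degree, and $TP_N\Phi=T\Phi$. If $\Phi$ is determined on $B_\rho$, then $\Phi\circ D$ is determined on $B_{\rho/2}$.

Let $Q_R$ be the set of $R$-Lipschitz convex functions with $f(0)=0$. It is compact and $D(Q_R)\subset Q_R$. Let $H_R=\{h_K:K\subset B_R\}\subset Q_R$. The proof of the next lemma is the counting of bad scales familiar from quantitative differentiation, cf.\ \cite{cheeger}.

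\begin{lemma}\label{L:scales}
Let $\mathcal O$ be an open neighborhood of $H_R$ in $Q_R$. There is a number $m$ such that, for each $f\in Q_R$, at most $m$ of the indices $j\geq0$ satisfy $D^jf\notin\mathcal O$.
\end{lemma}
\begin{proof}
For $f\in Q_R$ the quotient $f(\lam x)/\lam$ is non-decreasing in $\lam>0$. Hence $Df\leq f$. If $Df=f$, then this quotient is constant, so $f$ is sublinear and $f\in H_R$. Consider the continuous functional $J(f)=\int f(x)e^{-|x|}dx$ on $Q_R$. The difference $J-J\circ D$ is non-negative and vanishes only on $H_R$. So it is bounded below by some $c>0$ on the compact set $Q_R\setminus\mathcal O$. Since
$$\sum_{j\geq0}\big(J(D^jf)-J(D^{j+1}f)\big)\leq2\max_{Q_R}|J|,$$
we may take $m=2c^{-1}\max_{Q_R}|J|$.
\end{proof}

\begin{lemma}\label{L:mean}
Let $\Phi$ be a continuous valuation on $Conv(V^*)$ invariant under adding constants. Then $\lim_{N\to\infty}\|P_N\Phi\|_R=\|T\Phi\|_R$ for every $R>0$.
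\end{lemma}
\begin{proof}
Let $\eta>0$ and apply Lemma \ref{L:scales} to $\mathcal O=\{f\in Q_R:|\Phi(f)|<\|T\Phi\|_R+\eta\}$. Together with $TP_N\Phi=T\Phi$ this gives
$$\|T\Phi\|_R\leq\|P_N\Phi\|_R\leq\|T\Phi\|_R+\eta+\frac mN\|\Phi\|_R.$$
It remains to let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\bigskip

\underline{Step 6.} We complete the proof of (i) by showing that $E=P_NE_{g_0}$ has the required properties for large $N$. By Steps 4 and 5 only the upper bound for the norm is left. It does not follow from Lemma \ref{L:mean}, since $N$ must not depend on $\phi$. Below $c_1,c_2,c_3$ depend only on $n$.

For $K\subset B_1$ the function $\lam\mapsto\phi(\lam K)$ is a polynomial of degree at most $n$ which is bounded by $\|\phi\|$ on $[0,1]$. So its derivative is bounded by $c_1\|\phi\|$ on $[1,2]$, and
$$\|\phi\|_{1+s}\leq(1+c_1s)\|\phi\|\quad\mbox{for }0\leq s\leq1.$$

Let $f\in Q_1$, $\tau=\tau_1(f)$, and $L=L^\tau(f)$. Then $0\leq\tau\leq2$, and $f_L=f$ on $B_1$ by (\ref{E:repr}). From $f(0)=0$ and $f(x)\leq|x|$ we get $L\subset B_1\times[0,\tau]$. The polynomial
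$$p(s):=\hat\phi(L+sC)-\hat\phi(L+sB_1)$$
has degree at most $n+1$, and $p(0)=0$, $p'(0)=(E_{g_0}\phi)(f)$. We have $L+sC\subset B_{1+s}\times[-s,\tau]$ and $L+sB_1\subset B_{1+s}\times[0,\tau]$. So (\ref{E:height}) gives
\begin{equation}\label{E:p}
|p(s)|\leq(s+2\tau)(1+c_1s)\|\phi\|\quad\mbox{for }0\leq s\leq1.
\end{equation}
In particular the absolute values of the coefficients of $p$ add up to at most $c_2\|\phi\|$. It follows that
$$|p'(0)|\leq c_2\|\phi\|\quad\mbox{and}\quad|p'(0)|\leq\frac{|p(s)|}{s}+c_2s\|\phi\|\quad\mbox{for }0<s\leq1.$$

Fix $s\in(0,1]$ and let $\mathcal O=\{f\in Q_1:\tau_1(f)<s^2\}$. This is an open neighborhood of $H_1$ which does not depend on $\phi$. By (\ref{E:p}) and the last two inequalities, $|E_{g_0}\phi|\leq(1+c_3s)\|\phi\|$ on $\mathcal O$ and $|E_{g_0}\phi|\leq c_2\|\phi\|$ on all of $Q_1$. Lemma \ref{L:scales} now gives a number $m$, independent of $\phi$, with
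$$\|P_NE_{g_0}\phi\|\leq\Big(1+c_3s+\frac{c_2m}{N}\Big)\|\phi\|.$$
Choosing first $s$ small and then $N$ large proves (i).

\bigskip

\underline{Step 7.} To describe the kernel we need compactness of supports.

\begin{theorem}[Knoerr {\cite[Theorem 2 and Section 6]{knoerr-supp}}]\label{T:knoerr}
Every element of $VConv(V^*)$ is determined on some ball.
\end{theorem}

By the remark following (\ref{E:repr}), all functions in a compact subset of $Conv(V^*)$ agree on a given ball with $R$-Lipschitz convex functions, for a single $R$. Hence for valuations which are invariant under adding constants and determined on a fixed ball, uniform convergence on compact sets is the same as convergence in all the seminorms $\|\cdot\|_R$.

The formula for $\|T\Phi\|$ in (ii) is Lemma \ref{L:mean}. If $P_N\Phi\to0$, then $T\Phi=TP_N\Phi$ vanishes. Conversely, let $T\Phi=0$. All $P_N\Phi$ are determined on one ball by Theorem \ref{T:knoerr}, and $\|P_N\Phi\|_R\to0$ for every $R$ by Lemma \ref{L:mean}. Thus $P_N\Phi\to0$, that is, $\Phi=\lim(\Phi-P_N\Phi)$. By telescoping, each $\Phi-P_N\Phi$ has the form $\Theta-\Theta\circ D$ with $\Theta\in VConv(V^*)$. On the other hand the kernel of $T$ is closed and contains all valuations of this form. This proves (ii).

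\begin{remark}
The kernel is infinite dimensional in each degree $1\leq k\leq n$. As $VConv(V^*)$ has non-zero elements of each of these degrees, it suffices to see that $\Phi,\Phi\circ D,\Phi\circ D^2,\dots$ are linearly independent whenever $\Phi$ is not constant. Since $D$ is invertible, a linear relation would express $\Phi$ through the $\Phi\circ D^j$ with $j\geq1$. By Theorem \ref{T:knoerr} and iteration, $\Phi$ would be determined on every ball $B_\rho$, $\rho>0$. Let $l$ be a supporting affine function of $f$ at $0$. For $\eta>0$ the function $\max\{f,l+\eta\}$ is affine near $0$, and it tends to $f$ as $\eta\to0$. So $\Phi(f)=\Phi(0)$ for all $f$.
\end{remark}

\bigskip

\underline{Step 8.} The condition in (iii) is sufficient by (\ref{E:key}) and the following lemma, applied with $A\subset U$.

\begin{lemma}\label{L:shell}
Let $\Omega\subset V^*$ be bounded and open, and let $A$ be a compact neighborhood of $\partial\Omega$. Let $g\in C_c^\infty(V^*)$ satisfy $g=1$ on $\Omega$ and $\supp g\subset\Omega\cup A$. Then $E_g\phi$ is determined on $A$ for every $\phi\in Val(V)$.
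\end{lemma}
\begin{proof}
By (\ref{E:repr}) it is enough to show that $\Psi_{\phi,g}(L)=\Psi_{\phi,g}(L')$ if $f_L=f_{L'}$ on $A$. Let $\Gamma=\{(rx,r):x\in\Omega,\ r>0\}$. Define $h$ to be $h_{L'}$ on $\Gamma$ and $h_L$ elsewhere. The non-zero boundary points of $\Gamma$ are the $(rx,r)$ with $x\in\partial\Omega$, $r>0$, and $h_L=h_{L'}$ near each of them. So $h$ is continuous, positively homogeneous, and locally convex away from the origin. It is therefore convex on every line missing the origin, and by continuity on every line. Thus $h=h_{L''}$ for some $L''\in\ck(W)$.

We have $f_{L''}=f_{L'}$ on $\Omega\cup A\supset\supp g$, so $\Psi_{\phi,g}(L'')=\Psi_{\phi,g}(L')$. Write $\tilde g=h_{M'}-h_M$ and $e=(0,-1)\in W$. On $\Gamma$ we have $\tilde g(x,r)=r$, that is, $h_{M'}=h_{M+e}$. Outside $\Gamma$ we have $h_{L''}=h_L$. So Lemma \ref{L:local} applies to $L,L'',s(M+e),sM'$. As $\hat\phi$ is translation invariant, it gives
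$$\hat\phi(L''+sM')-\hat\phi(L''+sM)=\hat\phi(L+sM')-\hat\phi(L+sM).$$
Differentiating at $s=0$ we get $\Psi_{\phi,g}(L'')=\Psi_{\phi,g}(L)$.
\end{proof}

\bigskip

\underline{Step 9.} The remaining assertions are obtained by looking at extensions of the volume. Let $MA(f)$ be the Monge-Amp\`ere measure of $f$, which assigns to a Borel set the volume of its image under the subdifferential of $f$. It equals $\det(Hess f)\,dx$ for $f\in C^2$, and
\begin{equation}\label{E:dirac}
MA\big(h_K(\cdot-x)\big)=vol(K)\,\delta_x.
\end{equation}

\begin{theorem}[Colesanti, Ludwig, Mussnig {\cite[Theorems 4 and 5]{clm-hom}}]
Every $\Phi\in VConv(V^*)$ is a sum $\Phi_0+\dots+\Phi_n$, where $\Phi_k\in VConv(V^*)$ is $k$-homogeneous. Moreover $\Phi_n(f)=\int\zeta\,dMA(f)$ for some $\zeta\in C_c(V^*)$.
\end{theorem}

Suppose that $T\Phi=vol$. From $\Phi_n(f)=\lim_{\lam\to\infty}\lam^{-n}\Phi(\lam f)$ we get $T\Phi_n=vol$, so $\zeta(0)=1$ by (\ref{E:dirac}).

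Assume that $\Phi$, and hence $\Phi_n$, is determined on a compact set $A\subset U$. We use a perturbation from \cite{alesker-ma}. For $\psi\in C_c^\infty(V^*\setminus A)$ the value $\Phi_n(|x|^2/2+s\psi)$ is constant for small $|s|$. Its derivative at $s=0$ is $\int\zeta\Delta\psi\,dx$, so this integral vanishes. By Weyl's lemma $\zeta$ is harmonic, hence real analytic, outside $A$. Having compact support, it vanishes on every unbounded component of $V^*\setminus A$. So either $0\in A$, and then $U$ contains a small sphere about $0$, or $0$ lies in a bounded component of $V^*\setminus A$, whose boundary is contained in $A\subset U$. This proves (iii).

Finally let a linear right inverse $E$ commute with $G$, and take $\Phi=E(vol)$. Then $a\Phi_n=|\det a|^{-1}\Phi_n$ for $a\in G$. Evaluating both sides on $h_{B_1}(\cdot-x)$ by (\ref{E:dirac}) gives $\zeta(a^*x)=\zeta(x)$. Thus all $a^*$, $a\in G$, preserve the bounded neighborhood $\{\zeta\neq0\}$ of $0$. So the elements of $G$ and their inverses are uniformly bounded, and $G$ is relatively compact. Conversely, a relatively compact group preserves some Euclidean structure, and (i) applies to that structure. This proves (iv) and completes the proof of Theorem \ref{T:main}. \qed

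\begin{remark}\label{R:levels}
If invariance under constants is not required, an extension is much easier to write down. In the spirit of \cite{clm-val} one can take $f\mapsto\int\eta(t)\phi(\{f^*\leq t\})\,dt$, where $f^*$ is the Legendre transform, $\eta\in C_c(\RR)$, and $\int_0^\infty\eta=1$. For $\phi\neq0$ this functional is not in $VConv(V^*)$. Formally one would need $\eta\equiv1$, which makes the integral diverge. Step 4 replaces the divergent integral by its first variation.
\end{remark}

\section{Related constructions and further extension theorems.}\label{S:related}
We first relate the operators $E_g$ to the real Monge-Amp\`ere operator. Then we use Lemma \ref{L:mean} to prove extension results in situations not covered by Step 4.

\subsection{The Monge-Amp\`ere operator of a valuation.}
For $\phi\in Val(V)$ and $f\in Conv(V^*)$ define
$$\langle MA_\phi(f),g\rangle:=(E_g\phi)(f),\qquad g\in C_c^\infty(V^*).$$
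If $g$ has support in a fixed ball and $C^2$-norm at most 1, the bodies $M,M'$ of Step 4 can be chosen in a fixed bounded set. So by (\ref{E:variation}) $MA_\phi(f)$ is a distribution of order at most 2. By Step 4 it is a weakly continuous valuation in $f$, its restriction to an open set depends only on the restriction of $f$ to that set, and
$$MA_\phi(h_K)=\phi(K)\,\delta_0.$$
For $\phi=vol$ this is the identity used in \cite{alesker-ma} for the top degree. By (\ref{E:covariant}) the assignment $\phi\mapsto MA_\phi$ commutes with all of $GL(V)$. Below $MA(f_1,\dots,f_n)$ denotes the polarization of $MA$, and $[k]$ means that an argument is repeated $k$ times.

\begin{proposition}
(a) If $\phi(K)$ is the mixed volume of $K[k],K_1,\dots,K_{n-k}$, then $MA_\phi(f)=MA(f[k],h_{K_1},\dots,h_{K_{n-k}})$.

(b) The distribution $MA_\phi(f)$ is a non-negative measure for every $f$ if and only if $\phi$ is non-negative and increasing under inclusion.
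\end{proposition}
\begin{proof}
(a) Let first $\phi=vol(\cdot+K_0)$. Then $\hat\phi(L)=vol_{n+1}(Z)$ with $Z=L+K_0$. By the formula for the first variation of the volume, $\Psi_{\phi,g}(L)$ is the integral of $\tilde g$ against the surface area measure of $Z$. By continuity we may assume that $Z$ has interior points. The following computation is standard, cf.\ \cite{ku}. Only the lower boundary of $Z$ contributes, and it is the graph of $u=f_Z^*$. In our coordinates its outer unit normal is $(\nabla u,1)/\sqrt{1+|\nabla u|^2}$, and its area element is $\sqrt{1+|\nabla u|^2}\,dy$. Hence
$$\Psi_{\phi,g}(L)=\int_{\{u<\infty\}}g(\nabla u(y))\,dy=\int g\,dMA(f_Z).$$
Since $f_Z=f_L+h_{K_0}$, we get $MA_\phi(f)=MA(f+h_{K_0})$. Now put $K_0=\sum s_iK_i$ and compare the coefficients of $s_1\cdots s_{n-k}$.

(b) If $\phi$ is non-negative and increasing, then $\hat\phi$ is increasing. For $g\geq0$ we have $M\subset M'$, so $\hat\phi(L+sM')\geq\hat\phi(L+sM)$ and $E_g\phi\geq0$.

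Conversely, let all $MA_\phi(f)$ be non-negative. Then $\phi\geq0$ by (\ref{E:key}). Let $K$ lie in the interior of $K'$, and put $f=\max\{h_K,h_{K'}-1\}$. This function equals $h_K$ near $0$ and $h_{K'}-1$ outside a ball. Choose smooth compactly supported functions $0\leq g_1\leq g_2$ such that $g_1(0)=1$, $f=h_K$ on $\supp g_1$, and $g_2=1$ on a larger ball. By Lemma \ref{L:shell}, $E_{g_2}\phi$ is determined on a shell where $f=h_{K'}-1$. Hence
$$\phi(K)=(E_{g_1}\phi)(f)\leq(E_{g_2}\phi)(f)=\phi(K').$$
The case of arbitrary $K\subset K'$ follows by continuity.
\end{proof}

\begin{remark}
Mixed volumes span a dense subspace of $Val(V)$ by \cite{alesker-irr}. So $\phi\mapsto MA_\phi$ is the only continuous linear assignment which satisfies (a).
\end{remark}

\subsection{Valuations without translation invariance.}
Let $CV(V)$ be the space of all continuous valuations on $\ck(V)$. Its topology is given by the seminorms $\|\cdot\|_R$. Let $X$ be the space of continuous valuations on $Conv(V^*)$ which are invariant under adding constants and determined on $B_1$. By the observation following Theorem \ref{T:knoerr}, the seminorms $\|\cdot\|_R$ define the topology of $X$. It is complete because $Conv(V^*)$ is metrizable. The formula for $T$ defines a continuous map $X\to CV(V)$.

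\begin{proposition}\label{P:closed}
Let $Y\subset X$ be a closed linear subspace such that $\Phi\circ D\in Y$ for all $\Phi\in Y$. Then $T(Y)$ is closed in $CV(V)$.
\end{proposition}
\begin{proof}
We run the iteration from the proof of the open mapping theorem. Given $\phi$ in the closure of $T(Y)$, choose $\phi_j\in T(Y)$ with $\|\phi-\phi_j\|_j\leq2^{-j}$ for $j\geq1$. Then $\|\phi_{j+1}-\phi_j\|_j<2^{1-j}$. Take a preimage of $\phi_{j+1}-\phi_j$ in $Y$ and apply $P_N$ to it with $N$ large. By Lemma \ref{L:mean} this produces $\Theta_j\in Y$ with $T\Theta_j=\phi_{j+1}-\phi_j$ and $\|\Theta_j\|_j<2^{1-j}$. The series $\sum\Theta_j$ converges in $Y$, and $T$ maps its sum to $\phi-\phi_1$. Hence $\phi\in T(Y)$.
\end{proof}

\begin{theorem}\label{T:noninv}
For every continuous valuation $\phi$ on $\ck(V)$ there is a continuous valuation $\Phi$ on $Conv(V^*)$, invariant under adding constants and determined on $B_1$, such that $\Phi(h_K)=\phi(K)$ for all $K\in\ck(V)$.
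\end{theorem}
\begin{proof}
By Proposition \ref{P:closed} it suffices to show that $T(X)$ is dense in $CV(V)$. Theorem \ref{T:mcmullen} is not available now, so we replace the derivative of Step 4 by a difference quotient. For $s>0$ put
$$\Psi_s(L):=\frac1s\big(\hat\phi(L+sC)-\hat\phi(L+sB_1)\big).$$
This is a continuous valuation on $\ck(W)$, invariant under translations along $\{0\}\times\RR$. Since $h_C-h_{B_1}=\tilde g_0$, Lemma \ref{L:local} shows that $\Psi_s(L)$ depends only on the restriction of $f_L$ to $B_1$. So Lemma \ref{L:transfer} gives a valuation $\Phi_s\in X$. By (\ref{E:flat}),
$$(T\Phi_s)(K)=\int_0^1\phi(K+stB_1)\,dt.$$
As $\phi$ is uniformly continuous on bounded subsets of $\ck(V)$, we have $T\Phi_s\to\phi$ in $CV(V)$ when $s\to0$.
\end{proof}

\begin{remark}
Let $Y$ be a closed linear subspace of $VConv(V^*)$ which is stable under $\Phi\mapsto\Phi\circ D$. By Theorem \ref{T:knoerr}, each $\Phi\in Y$ satisfies $\Phi\circ D^j\in X$ for large $j$. So $T(Y)=T(Y\cap X)$, and this space is closed by Proposition \ref{P:closed}. Examples of such $Y$ are the closed spans of the complex, of the quaternionic, and of the octonionic Monge-Amp\`ere valuations constructed in \cite[Section 3]{alesker-ma}, since $D$ merely rescales their coefficients. In each of these three cases, a valuation on convex bodies which can be approximated by restrictions of elements of $Y$ is itself the restriction of an element of $Y$.
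\end{remark}

\end{document}
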